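# Long-time asymptotics for the KdV soliton gas with generalized reflection coefficients: error $\mathcal O(1/t)$ on the whole line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the KdV soliton gas whose reflection coefficient has finitely many power and jump singularities, with arbitrary exponents greater than $-1$. Zhang and Yan showed that, inside certain open sectors, such a gas is a cnoidal wave up to $\mathcal O(1/t)$. We obtain the error $\mathcal O(1/t)$ uniformly for all $x\in\mathbb R$. Two corrections to the cnoidal wave are needed:

- Where the moving edge of the spectral band crosses a singular point, a Painlevé transcendent shifts the phase at order $t^{-1/3}$ and the modulus at order $t^{-2/3}$.
- At the front of the gas, the phase is shifted by the logarithm of an explicit Gamma-function factor.

Without the first correction the error is exactly of order $t^{-1/3}$, and we compute the constant. For a regular coefficient, the phase shift at the critical velocity is governed by the Tracy–Widom distribution.

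**Keywords:** KdV equation; Soliton gas; Riemann–Hilbert problem; Uniform asymptotics; Painlevé XXXIV equation; Laguerre polynomials

**Mathematics Subject Classification:** 35Q53, 35Q15, 37K40, 34M55

## 1 Introduction

Soliton gases were introduced by Zakharov [1] as infinite ensembles of solitons of the Korteweg–de Vries (KdV) equation
$$u_t-6uu_x+u_{xxx}=0 .$$
Their kinetic theory is reviewed in [2]. Dyachenko, Zakharov and Zakharov [3] described deterministic gases by Riemann–Hilbert (RH) problems, which makes the Deift–Zhou steepest descent method [4] available.

Girotti, Grava, Jenkins and McLaughlin [5] found the long-time behavior for a positive analytic reflection coefficient on $[\eta_1,\eta_2]$. Zhang and Yan [6] allowed power singularities at the endpoints and a power or jump singularity inside. Gases with two bands or two coefficients are treated in [7, 8]. The theorems of [5, 6] hold in open sectors of the velocity $\xi=x/4t$ and exclude the rays separating them. In [6], the exponents at singular points outside the active band must also be nonnegative.

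The closest work on the missing regions concerns other equations. For an Ablowitz–Ladik gas with analytic coefficient, Chen, Fan, Wang, Yang and Zhang [9] use Laguerre polynomials of fixed degree at the front. They use a Painlevé XXXIV parametrix in a window of width $t^{-2/3}$ around the critical velocity, where their error is $\mathcal O(t^{-1/3})$. They also refer to a computation of the subleading term for the modified KdV gas in transition regions, which we have not seen.

Asymptotic solitons at a front go back to Khruslov [10], and Bertola and Minakov [11] analyzed them with Laguerre polynomials. For the defocusing modified KdV shock, Wang, Wang, Wen and Xu [12] connect the solitons to the elliptic wave by several formulas. Their error on the elliptic side is $\mathcal O(t^{-\sigma}\log t)$ with $2/3<\sigma<3/4$.

Here we cover the whole line with the error $\mathcal O(1/t)$. We use the variable $z=\lambda^2$. Let
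$$0<\eta_1^2=c_0<c_1<\dots<c_n<b=\eta_2^2,\qquad n\ge0,$$
and consider
$$r(z)=\gamma(z)(b-z)^{\beta}\prod_{j=0}^n|z-c_j|^{\beta_j}\chi_j(z),\qquad \beta,\beta_j>-1, \tag{1.1}$$
with $r=0$ outside $(c_0,b)$. The function $\gamma$ is positive and real analytic on $[c_0,b]$. The step function $\chi_j$ equals $\omega_j$ for $z<c_j$ and $1$ for $z>c_j$, where $\omega_0=0$ and $\omega_j>0$ for $j\geq1$. Both types of coefficient in [6] are of this form.

Put $d\rho(\kappa)=\frac1{2\pi}r(\kappa^2)e^{-2\kappa x+8\kappa^3t}d\kappa$ on $[\eta_1,\eta_2]$. The gas is
$$u=2\partial_x\int m\,d\rho,\qquad\text{where}\qquad m(\lambda)+\int\frac{m(\kappa)}{\lambda+\kappa}\,d\rho(\kappa)=1. \tag{1.2}$$
The integral operator is compact and nonnegative on $L^2(\rho)$, so $m$ exists and is unique. The vector $(m(-\lambda),m(\lambda))$ solves the RH problem of [6].

## 2 Statement of main results

**The cnoidal wave.** For $0<a<b$, let $R(z)=\sqrt{z(z-a)(z-b)}$ have cuts on $(-\infty,0]\cup[a,b]$ and be positive for $z>b$. The complete elliptic integral $K$ and the function $\mathrm{sn}$ have modulus $\sqrt{a/b}$. Set
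$$L(a)=\int_0^a\frac{dz}{|R|}=\frac{2K}{\sqrt b},\qquad \bar\mu=\frac1L\int_0^a\frac{z\,dz}{|R|},\qquad V(a)=\frac{a+b}2-\frac{L}{2L'} .$$
Since $K$ has positive Taylor coefficients in $a/b$, we have $V'=LL''/(2L'^2)>0$. Also $V(b-)=b$. The *critical velocities* are $\xi_j=V(c_j)$; thus $\xi_0$ is the velocity called $\xi_{\rm crit}$ in [5, 6].

For $\xi\le\xi_0$ let $a=c_0$. For $\xi_0<\xi<b$ let $a$ solve the Whitham equation $V(a)=\xi$. Define
$$X_0=x-2(a+b)t,\qquad \phi(a)=-\frac1{2\pi}\int_a^b\frac{\log r}{|R|}\,dz,$$
$$\mathcal U(a,\Theta)=2a\,\mathrm{sn}^2\big(K(1+2\Theta)\big)-a-b .$$
The leading term in [5, 6] is $u_0=\mathcal U\big(a,(X_0+\phi(a))/L(a)\big)$. We also need the polynomial
$$Q(z)=\tfrac12X_0(z-\bar\mu)-2t\,(R^2)'(z)=-6t(z-z_1)(z-z_2),\qquad z_1<z_2 . \tag{2.1}$$

**Data near $\xi_j$.** Let $H_j(s)$ be the solution of the $\sigma$-form of Painlevé II,
$$(H'')^2+4H'(H'^2-sH'+H)=\beta_j^2,$$
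with parameters $(\alpha,\omega)=(\beta_j/2,\omega_j)$ in [13, Theorem 1]. It is real analytic on $\mathbb R$, and $-H_j'$ solves Painlevé XXXIV. Put $e=s$ if $j=0$ and $s<0$, and $e=0$ otherwise. Define
$$W_j=2H_j'-e,\qquad S_j=H_j+\begin{cases}\beta_j\sqrt s,& s\ge0,\\ \pi^{-1}\sqrt{-s}\,\log\omega_j,& s<0,\ j\ge1,\\ -s^2/4,& s<0,\ j=0.\end{cases}$$
These functions are evaluated at
$$s=\begin{cases}\operatorname{sgn}(\xi-\xi_j)\,\Big|\dfrac32\displaystyle\int_a^{c_j}\frac{Q}{|R|}dz\Big|^{2/3},&\xi\ge\xi_0,\\[10pt] -\Big|\dfrac3{\sqrt2}\displaystyle\int_{z_2}^{a}\frac{Q}{|R|}dz\Big|^{2/3},&\xi<\xi_0 .\end{cases}\tag{2.2}$$
Finally, let $d_j=\sqrt{c_j(b-c_j)}$ and, taking $a=c_j$ in $R$,
$$\varepsilon_j=\Big(\frac{d_j}{(9c_j-3b-2\xi_j)\,t}\Big)^{1/3},\qquad F_j=\frac{L'(c_j)}{L(c_j)}\phi(c_j)+\frac1{4\pi}\,\mathrm{f.p.}\!\int_{c_j}^b\frac{\log r\;dz}{(z-c_j)|R|}.$$
Here f.p. is the Hadamard finite part at $c_j$.

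**Data at the front.** Let
$$\nu=-\frac{X_0}{L(a)},\qquad \Xi_k(\nu)=\frac{k!\,\Gamma(k+1+\beta)\,e^{2\nu}}{2\pi\,\nu^{2k+1+\beta}} .$$
For $\xi\ge\xi_0$ we have $\nu=2t/L'(a)$, which decreases to $0$ as $\xi\uparrow b$. For large $t$, let $x_*$ be the point where $\nu=(1+\beta)/2$. As $a\uparrow b$,
$$L=\eta_2^{-1}\log\frac1{b-a}+\mathcal O(1),\qquad L'\sim\frac1{\eta_2(b-a)},$$
and therefore
$$x_*=4bt-\frac{1+\beta}{2\eta_2}\log t+\mathcal O(1). \tag{2.3}$$

**Theorem 2.1 (Uniform long-time asymptotics).** *Let $r$ be as in (1.1), and let $\delta>0$ be sufficiently small. Then*
$$\sup_{x\in\mathbb R}|u(x,t)-U(x,t)|=\mathcal O(1/t),\qquad t\to+\infty .$$
*For $x<x_*$ the approximation is*
$$U=\mathcal U\Big(\tilde a,\ \frac{X_0+\phi(a)+D}{L(a)}\Big),$$
*with $\tilde a$ and $D$ as follows.*

- **(i)** *If $\xi\le b-\delta$ and $|\xi-\xi_j|>\delta$ for all $j$, then $\tilde a=a$ and $D=0$. Here the error is $\mathcal O(1/(t+|x|))$.*
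- **(ii)** *If $|\xi-\xi_j|\le\delta$, then*
$$\tilde a=a-\varepsilon_j^2W_j(s),\qquad D=\frac{\varepsilon_j}{d_j}S_j(s)+\varepsilon_j^2F_jW_j(s).$$
- **(iii)** *If $\xi>b-\delta$ and $x<x_*$, then*
$$\tilde a=a,\qquad D=-\frac{\log\Xi_k(\nu)}{2\eta_2},\qquad k=\lfloor\nu-\beta/2\rfloor .$$

*In the remaining region the approximation is a single soliton.*

- **(iv)** *If $x\ge x_*$, then $U=-8bZ/(1+Z)^2$ with $Z=\int d\rho(\kappa)/(2\kappa)$.*

*The order $1/t$ is attained at $x=x_*$.*

**Corollary 2.2 (Error of the uncorrected wave).** *For $|\xi-\xi_j|\le\delta$ and large $t$,*
$$|u-u_0|\le\frac{C}{t^{1/3}+t|\xi-\xi_j|}.$$
*Moreover, with $a=c_j$ in $R$,*
$$\lim_{t\to\infty}\ \varepsilon_j^{-1}\sup_{|\xi-\xi_j|\le\delta}|u-u_0|=\frac4{d_j}\,\max_{[0,c_j]}|R|\ \sup_{\mathbb R}|S_j| .$$
*The limit is positive unless $(\beta_j,\omega_j)=(0,1)$. In particular, it is always positive for $j=0$.*

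**Remark 2.3.** If $\beta_0=0$, as in [5], then $H_0=(\log F_{\rm TW})'$, where $F_{\rm TW}$ is the GUE Tracy–Widom distribution [13, 14]. The phase shift near $\xi_{\rm crit}$ is then
$$D=\frac{\varepsilon_0}{\eta_1\sqrt{\eta_2^2-\eta_1^2}}\Big((\log F_{\rm TW})'(s)-\tfrac14\min(s,0)^2\Big)+\mathcal O(t^{-2/3}).$$

**Remark 2.4.** Theorem 2.1 goes beyond [6] in three ways.

1. It includes the critical rays and the front, with no loss in the error. In particular, neither $s$ nor $k$ has to stay bounded.
2. All exponents greater than $-1$ are allowed in every region.
3. A power and a jump may occur at the same point.

The Painlevé and Laguerre models are known. The new step is to absorb their leading terms exactly into the two parameters of the outer parametrix, uniformly in $s$ and $k$.

**Notation.** The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. We put $J=i\sigma_2$, $N=(I+i\sigma_1)/\sqrt2$ and $\langle s\rangle=1+|s|$. Note that $N\sigma_3N^{-1}=\sigma_2$ and $N^{-1}\sigma_3N=-\sigma_2$. The real axis is oriented to the right.

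A row or matrix $P$ *carries the weight $w$* in a disk $B$ if
$$P\begin{pmatrix}1&-\mathcal Cw\\0&1\end{pmatrix}\ \text{ is analytic in }B,\qquad \mathcal Cw(z)=\frac1{2\pi i}\int_{B\cap\mathbb R}\frac{w(z')\,dz'}{z'-z}.$$
This encodes the jump $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ together with the local behavior at singular points. If $Y$ and $P$ carry the same weight and $\det P=1$, then $YP^{-1}$ is analytic.

The lens factor $\Lambda$ equals $\left(\begin{smallmatrix}1&0\\ \pm1/w&1\end{smallmatrix}\right)$ in the upper and lower lenses, where $w$ is continued analytically. It equals $I$ elsewhere.

## 3 Long-time asymptotics: the regions away from the critical velocities

### 3.1 Riemann–Hilbert problem for $Y$

Differentiating (1.2) in $x$ and using the symmetry of the kernel gives
$$u=-4\int\kappa\,m^2\,d\rho. \tag{3.1}$$
Integrating the equation for $m$ against $\kappa m\,d\rho$ gives
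$$2\int\kappa m\,d\rho-\Big(\int m\,d\rho\Big)^2=2\int\kappa m^2d\rho .$$
Hence $m(\lambda)m(-\lambda)=1-u/(2\lambda^2)+\mathcal O(\lambda^{-4})$.

With $\lambda=\sqrt z$ and $\theta=x\lambda-4t\lambda^3$, define
$$Y(z)=\frac{z^{-1/4}}{\sqrt2}\big(m(\lambda)e^{-\theta},\ i\,m(-\lambda)e^{\theta}\big).$$
This row is analytic off $(-\infty,0]\cup[c_0,b]$. It has the jump $J$ on $(-\infty,0)$, and it carries $r$ near $[c_0,b]$. At infinity,
$$\sqrt z\,Y_1Y_2=\frac i2\Big(1-\frac u{2z}+\mathcal O(z^{-2})\Big). \tag{3.2}$$

### 3.2 Outer parametrix

The function $\mu(X)=a\,\mathrm{sn}^2(\sqrt b\,X+K)$ has period $L$. It satisfies $\mu(0)=a$ and $\mu'^2=4\mu(a-\mu)(b-\mu)$. The classical Floquet solutions of the Lamé equation $\psi''=(z+2\mu-a-b)\psi$ are
$$\psi_\pm=\Big(\frac{z-\mu(X)}{2R(z)}\Big)^{1/2}\exp\Big(\mp\int_0^X\frac{R(z)\,dX'}{z-\mu(X')}\Big). \tag{3.3}$$
Put
$$\Phi(X)=\begin{pmatrix}\psi_+&i\psi_-\\-i\psi_+'&\psi_-'\end{pmatrix},\qquad\text{so that}\qquad \Phi(0)=\Big(\frac{z(z-b)}{z-a}\Big)^{-\sigma_3/4}N .$$
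The transfer matrix $\Phi(X)\Phi(0)^{-1}$ is unimodular and entire in $z$. So $\Phi(X)$ has the jump $J$ on both cuts of $R$, and no other jump.

The Floquet exponent is
$$p(z)=\frac{R(z)}{L}\int_0^a\frac{dz'}{(z-z')|R(z')|}=\sqrt z+\mathcal O(z^{-1/2}).$$
It satisfies $p_++p_-=0$ on the cuts and $p_+-p_-=2\pi i/L$ on $(0,a)$. By Liouville's theorem, $p'=(z-\bar\mu)/(2R)$.

Define $M(z;a,\Theta)=\Phi(L\Theta)e^{L\Theta p\sigma_3}$. This matrix is unimodular and $1$-periodic in $\Theta$, with at most fourth-root singularities at $0,a,b$. Its jumps are $J$ on the cuts and $e^{2\pi i\Theta\sigma_3}$ on $(0,a)$. By (3.3), at infinity
$$M=z^{-\sigma_3/4}N\big(I+\mathcal O(z^{-1/2})\big),\qquad \sqrt z\,M_{11}M_{12}=\frac i2\Big(1-\frac{\mathcal U(a,\Theta)}{2z}+\mathcal O(z^{-2})\Big). \tag{3.4}$$

The $g$-function and the Szegő function are
$$g=X_0p-4tR,\qquad h(z)=\frac{R(z)}{2\pi}\int_a^b\frac{\log r(z')\,dz'}{|R(z')|(z-z')} .$$
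They satisfy $g'=Q/R$ and $h_++h_-=\log r$ on $(a,b)$. At infinity, $g=\theta+\mathcal O(z^{-1/2})$ and $h=-\phi\sqrt z+\mathcal O(z^{-1/2})$.

The formula for the derivative of $K$ reads $L'/L=(a-\bar\mu)/(2a(b-a))$. It gives
$$Q(a)=2t(a-\bar\mu)\big(\xi-V(a)\big). \tag{3.5}$$
Also $\int_0^aQ/R\,dz=0$, so the concave polynomial $Q$ changes sign in $(0,a)$. There are two cases.

- If $\xi\ge\xi_0$, then $z_2=a$ and $z_1=\xi/3+(b-a)/2\in(0,a)$. Hence $\operatorname{Re}g>0$ on $(0,a)$.
- If $\xi<\xi_0$, then $0<z_2<a$ and $Q\le Q(a)<0$ on $[a,b]$.

In both cases $Q<0$ on $(a,b]$. By the Cauchy–Riemann equations, $\operatorname{Re}g<0$ on both sides of $(a,b)$.

Now put
$$G=g+\phi p+h,\qquad P^\infty=M\big(z;a,(X_0+\phi)/L\big)\,e^{-G\sigma_3}. \tag{3.6}$$
Then $G=\theta+\mathcal O(z^{-1/2})$. The matrix $P^\infty$ has the jump $J$ on $(-\infty,0)$, no jump on $(0,a)$, and the jump $\left(\begin{smallmatrix}0&r\\-1/r&0\end{smallmatrix}\right)$ on $(a,b)$.

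### 3.3 Local parametrices near the endpoints and singularities

We collect the classical constructions in a form that will also serve for the two model problems.

Let $w$ be a weight with singularities as in (1.1), and let the *band* $\Sigma$ be an interval in its support. Suppose that $P^\infty=Me^{-(T\Pi+h)\sigma_3}$ is unimodular, where $T$ is large, and that the following hold near the support of $w$.

- The only jump of $P^\infty$ is $\left(\begin{smallmatrix}0&w\\-1/w&0\end{smallmatrix}\right)$ on $\Sigma$.
- $h$ is a Szegő function of $w$ on $\Sigma$, and $M$ is bounded apart from fourth-root singularities at the ends of $\Sigma$.
- $\Pi$ is imaginary on $\Sigma$. Its real part is negative on both sides of $\Sigma$ and positive on the rest of the support.

**Lemma 3.1.** *In a small fixed disk about each of the following points $z_*$, there is a unimodular matrix that carries $w$ and equals $(I+\mathcal O(1/T))P^\infty\Lambda$ on the boundary:*

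*(a) an end of $\Sigma$ where $w$ is analytic and positive and $|\Pi'|\asymp|z-z_*|^{1/2}$;*

*(b) a common end of $\Sigma$ and the support, where $|\Pi'|\asymp|z-z_*|^{-1/2}$;*

*(c) a singular point of $w$ inside $\Sigma$, where $\Pi'\ne0$;*

*(d) a singular point of $w$ outside $\Sigma$.*

*The estimate is uniform over compact families of data.*

*Proof.* Cases (a), (b) and (c) are the Airy [15], Bessel [16] and confluent hypergeometric [17, 18] parametrices. In (c) the jump ratio $\omega_j$ is positive, so the matching error is $\mathcal O(1/T)$.

In (d), take $P^\infty\left(\begin{smallmatrix}1&\mathcal Cw\\0&1\end{smallmatrix}\right)$, computing $\mathcal Cw$ over a slightly larger disk on which $\operatorname{Re}\Pi>0$. The matching error is exponentially small for every integrable $w$. ∎

### 3.4 Riemann–Hilbert problem for $E$

Let $P$ equal the local parametrices in the disks and $P^\infty\Lambda$ outside them. Put $E=YP^{-1}$.

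This row is analytic in the disks and across both cuts of $R$. Its singularity at $0$ is $\mathcal O(z^{-1/2})$ and hence removable. By (3.4), $E\to(1,0)$ at infinity.

The jumps of $E$ lie on the circles, on the lens boundaries, and on the part of $(c_0,a)$ outside the disks. On the last two sets they differ from $I$ by $\mathcal O(|e^{2G}|)$ and $\mathcal O(|e^{-2G}|)$ respectively, which are exponentially small.

Suppose the jumps on the circles are $I+\mathcal O(\epsilon)$. Small-norm theory gives $E=(1,0)+\mathcal O(\epsilon)$ on a large fixed circle. On that circle,
$$Y_1Y_2=(EM)_1(EM)_2=M_{11}M_{12}+\mathcal O(\epsilon).$$
Cauchy's formula, (3.2) and (3.4) then give
$$u=\mathcal U+\mathcal O(\epsilon), \tag{3.7}$$
where $\mathcal U$ has the same parameters as $M$.

In region (i), apply Lemma 3.1 with $T=t+|x|$ and $\Pi=g/T$, absorbing $e^{-\phi p\sigma_3}$ into $M$. The data range over a compact family. This includes the limit $\xi\to-\infty$, because (3.5) gives $Q\le-\mathrm{const}\cdot T$ on $[a,b]$ for $\xi\le\xi_0-\delta$. Thus $\epsilon=1/T$, which proves (i).

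## 4 Long-time asymptotics: the region $|\xi-\xi_j|\le\delta$

Fix $j$, and omit it from $c,\omega,H,S,W,F,\varepsilon$.

### 4.1 The Painlevé XXXIV model problem

Let $w_s(\zeta)$ equal $|\zeta-s|^{\beta_j}$ for $\zeta<s$ and $\omega|\zeta-s|^{\beta_j}$ for $\zeta>s$. Write $\tau=\zeta-s$ and $\hat H=H-s^2/4$.

We use the following result [13, Section 2], which builds on [19, 20]. We have multiplied the matrix of [13] by $\tau^{-\beta_j\sigma_3/2}$ and closed its lenses. For each real $s$ there is a unique unimodular $\Psi(\zeta;s)$ that carries $w_s$ in every disk and satisfies
$$\Psi\Lambda^{-1}=\Big(I+\frac{\mathcal R_1}{\tau}+\mathcal O(\tau^{-2})\Big)\tau^{-\sigma_3/4}N\,e^{-(\frac23\tau^{3/2}+s\tau^{1/2}+\frac{\beta_j}2\log\tau)\sigma_3} \tag{4.1}$$
at infinity, locally uniformly in $s$. Its coefficients are
$$(\mathcal R_1)_{12}=-i\hat H,\qquad (\mathcal R_1)_{11}=\tfrac12(\hat H'+\hat H^2).$$
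The lens boundaries are rays of argument $\pm2\pi/3$. Moving them slightly changes (4.1) by exponentially small terms. Schwarz symmetry shows that $H$ is real.

The band of this model is $(-\infty,e]$. Its $g$-function $\vartheta_s$ and Szegő function $h_s$ are:

| case | $\vartheta_s$ | $h_s$ |
|---|---|---|
| $s\ge0$ | $\frac23\zeta^{3/2}$ | $\beta_j\log(\sqrt\zeta+\sqrt s)$ |
| $s<0,\ \omega>0$ | $\frac23\zeta^{3/2}$ | $\frac{\beta_j}2\log\tau+\frac{\log\omega}\pi\arctan\sqrt{-s/\zeta}$ |
| $s<0,\ \omega=0$ | $\frac23\tau^{3/2}+s\tau^{1/2}$ | $\frac{\beta_j}2\log\tau$ |

**Lemma 4.1.** *There is $C_0$ with the following property. After multiplying $\Psi$ on the left by a constant unimodular matrix depending on $s$, we have*
$$\Psi\Lambda^{-1}=(\zeta-2H')^{-\sigma_3/4}N\big(I+\mathcal O(\zeta^{-3/2})\big)\,e^{-(\vartheta_s+h_s-S(\zeta-e)^{-1/2})\sigma_3}, \tag{4.2}$$
*uniformly for all real $s$ and $|\zeta|\ge C_0\langle s\rangle$. Moreover, $S=\mathcal O(\langle s\rangle^{-1})$ and $W=\mathcal O(\langle s\rangle^{-1/2})$.*

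*Proof.* We start with an algebraic identity. Let $\mathcal R(v)=I+\mathcal R_1/v+\mathcal O(\epsilon v^{-2})$ be unimodular, with $\mathcal R_1=\mathcal O(\epsilon)$ and $\epsilon$ bounded. Put
$$\kappa=i(\mathcal R_1)_{12},\qquad v_0=4(\mathcal R_1)_{11}-2\kappa^2 .$$
Direct multiplication gives
$$v^{\sigma_3/4}\begin{pmatrix}1&0\\i\kappa&1\end{pmatrix}\mathcal R\,v^{-\sigma_3/4}=I+\frac{\kappa\sigma_2}{v^{1/2}}+\frac{2\kappa^2I+v_0\sigma_3}{4v}+\mathcal O(\epsilon v^{-3/2}).$$
Since $\sigma_2N=N\sigma_3$, it follows that
$$\begin{pmatrix}1&0\\i\kappa&1\end{pmatrix}\mathcal R\,v^{-\sigma_3/4}N=(v-v_0)^{-\sigma_3/4}N\big(I+\mathcal O(\epsilon v^{-3/2})\big)e^{\kappa v^{-1/2}\sigma_3}. \tag{4.3}$$

For bounded $s$, apply (4.3) to (4.1) with $v=\tau$. Then $\kappa=\hat H$ and $v-v_0=\zeta-2H'$. The table gives
$$\vartheta_s+h_s=\tfrac23\zeta^{3/2}+\tfrac{\beta_j}2\log\tau+(S-H)\zeta^{-1/2}+\mathcal O(\zeta^{-3/2}).$$
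Together with $\frac23\zeta^{3/2}=\frac23\tau^{3/2}+s\tau^{1/2}+\frac{s^2}4\tau^{-1/2}+\mathcal O(\tau^{-3/2})$, this yields (4.2).

For large $|s|$, put $v=(\zeta-e)/|s|$ and $T=|s|^{3/2}$. Apply Lemma 3.1 to $P^\infty=v^{-\sigma_3/4}Ne^{-(\vartheta_s+h_s)\sigma_3}$. The three rows of the table require, respectively:

- case (a) at $v=0$ and case (d) at $v=1$, with $\Pi=\frac23v^{3/2}$;
- case (a) at $v=0$ and case (c) at $v=-1$, with the same $\Pi$;
- case (b) at $v=0$, with $\Pi=\frac23v^{3/2}-v^{1/2}$.

On the unbounded contours the jumps are analytic and differ from $I$ by $\mathcal O(e^{-\mathrm{const}\cdot T|v|^{3/2}})$. So, up to a constant left factor, $\Psi\Lambda^{-1}=\mathcal R(v)P^\infty$ for $|v|\ge3$, where $\mathcal R$ is as above with $\epsilon=1/T$.

Apply (4.3). The error $T^{-1}|v|^{-3/2}$ equals $|\zeta-e|^{-3/2}$. We obtain (4.2) with $|s|^{1/2}\kappa$ in place of $S$ and $e+|s|v_0$ in place of $2H'$.

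The normalization at infinity determines the first row of the solution. Comparing with (4.2) at fixed $s$ therefore gives $S=|s|^{1/2}\kappa$ and $W=|s|v_0$. The bounds on $S$ and $W$ follow from $\kappa,v_0=\mathcal O(1/T)$. ∎

### 4.2 Local coordinate

The next lemma is a normal form of Chester–Friedman–Ursell type [21]. We prove it by Moser's path method [22].

**Lemma 4.2.** *Let $\iota\in\{\frac12,1\}$. Let $A$ range over a compact family of real analytic functions on a disk about $0$, with $A(0)>0$. For small real $z_0\neq0$, there are a constant $A_*=A(0)+\mathcal O(z_0)$ and a real conformal map $f$ on a fixed smaller disk such that*
$$A(z)(z-z_0)^\iota z^{-1/2}dz=A_*(f-z_0)^\iota f^{-1/2}df .$$
*The map fixes $0$ and $z_0$, satisfies $f'(0)=1+\mathcal O(z_0)$, and $f'$ and $1/f'$ are uniformly bounded.*

*Proof.* Let $A_*$ be the mean of $A$ between $0$ and $z_0$ with weight $|z-z_0|^\iota|z|^{-1/2}$. The following primitive then vanishes at both points, and so
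$$\int_0^z(A(z')-A_*)(z'-z_0)^\iota z'^{-1/2}dz'=z^{1/2}(z-z_0)^{\iota+1}A_1(z)$$
with $A_1$ analytic. By the maximum principle, $A_1$ is bounded uniformly in $z_0$.

For $0\le y\le1$, put $A^y=A_*+y(A-A_*)$ and consider the flow
$$\frac{dz}{dy}=-\frac{z(z-z_0)A_1(z)}{A^y(z)} .$$
It exists up to $y=1$ on a fixed small disk, and it fixes $0$ and $z_0$. By Cartan's formula, the pullback of $A^y(z-z_0)^\iota z^{-1/2}dz$ is independent of $y$. Take $f$ to be the inverse of the time-one map. ∎

Fix a small disk $B$ about $c$, and take $\delta$ much smaller than its radius. Write $d=|\xi-\xi_j|$. For $\pm\operatorname{Im}z>0$, put
$$p^\circ=p\mp\pi i/L,\qquad g^\circ=X_0p^\circ-4tR .$$
These functions are analytic across $(0,a)$ and vanish at $a$.

There is a real conformal map $\zeta$ on $B$ with
$$g^\circ=\vartheta_s(\zeta),\qquad \zeta(a)=e,\qquad \zeta(c)=s,\qquad \zeta'(a)=-\varepsilon^{-2}(1+\mathcal O(d)). \tag{4.4}$$
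For $\xi\ge\xi_0$, take $\zeta=(\frac32g^\circ)^{2/3}$. Indeed,
$$g'=-\frac{6t(z-z_1)\sqrt{a-z}}{\sqrt{z(b-z)}},\qquad 6(a-z_1)=9a-3b-2\xi .$$

For $\xi<\xi_0$, use Lemma 4.2 in the variable $a-z$, with $\iota=1$, $A=6(z-z_1)/\sqrt{z(b-z)}$ and $z_0=a-z_2$. Then take
$$\zeta-s=(tA_*)^{2/3}f,\qquad s=-2(tA_*)^{2/3}z_0 .$$
The critical value of $\vartheta_s$ is $-\frac{\sqrt2}3|s|^{3/2}$, so this $s$ agrees with (2.2).

By $V'>0$ and (3.5), $|s|\asymp\varepsilon^{-2}d$ in both cases. Hence (4.2) applies on $\partial B$, where $|\zeta|\asymp\varepsilon^{-2}$. The bounds of Lemma 4.1 also give
$$\varepsilon|S|\,d+\varepsilon^2|W|\,d^{1/2}=\mathcal O(\varepsilon^3)=\mathcal O(1/t). \tag{4.5}$$

### 4.3 Local parametrix near $c_j$

Take $\tilde a$ and $D$ from (ii), and let $\Theta=(X_0+\phi+D)/L(a)$. Replace (3.6) by
$$G=g+(\phi+D)p+h-\frac{DR}{z-a},\qquad P^\infty=M(z;\tilde a,\Theta)e^{-G\sigma_3}.$$
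All the scalar functions still use $a$; only $M$ uses $\tilde a$. Outside $B$, this $P^\infty$ has the same jumps as before. Also $G=\theta+\mathcal O(z^{-1/2})$ still holds.

For $\pm\operatorname{Im}z>0$, put $G^\circ=G\mp\pi i\Theta$ and $M^\circ=Me^{\mp\pi i\Theta\sigma_3}$. In $B$, the only jump of $M^\circ$ is $J$, to the right of $\tilde a$. Therefore
$$M^\circ=A_0(z)(\tilde a-z)^{-\sigma_3/4}N\sigma_3 \tag{4.6}$$
with $A_0$ analytic and bounded, and $\det A_0=-1$.

Write $r=w_s(\zeta)e^{2q}$ with $q$ analytic in $B$. The matrix $\Psi(\zeta(z);s)\sigma_3e^{-q\sigma_3}$ carries $r$ in $B$. The factor $\sigma_3$ compensates for the reversal of orientation by $\zeta$. We choose the lens boundaries to meet $\partial B$ at the preimages of those of the model.

The mismatch between the exponents of $P^\infty$ and (4.2) is
$$\Delta=G^\circ-\vartheta_s(\zeta)-h_s(\zeta)-q+S(\zeta-e)^{-1/2}.$$

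**Lemma 4.3.** *There is a uniformly bounded analytic function $\tilde f$ on $B$ such that $\Delta=\sqrt{\tilde a-z}\,\tilde f+\mathcal O(1/t)$ on $\partial B$.*

*Proof.* By (4.4), $\Delta=\sqrt{a-z}\,f_0+f_1/\sqrt{a-z}$, where
$$f_0=\frac{\phi p^\circ+h-h_s(\zeta)-q}{\sqrt{a-z}},\qquad f_1=D\sqrt{a-z}\,p^\circ-D\sqrt{z(b-z)}+S\sqrt{\frac{a-z}{\zeta-e}} .$$
The function $f_1$ is analytic and $\mathcal O(\varepsilon)$. The numerator of $f_0$ changes sign across the band and grows at most like a power of a logarithm near $a$ and $c$. So $f_0$ is analytic in $B$ as well.

*Step 1: $f_0$ is bounded and differs by $\mathcal O(d^{1/2})$ from its value at $\xi=\xi_j$.* For $z>c$ write $r=r_1(z)(z-c)^{\beta_j}$, with $r_1$ analytic in $B$. By the table, on $\partial B$,
$$h_s(\zeta)+q=\tfrac12\log\big(r_1(z)(c-z)^{\beta_j}\big)+\mathcal O(|s/\zeta|^{1/2}),$$
and $|s/\zeta|=\mathcal O(d)$. For a small fixed $y_0$, scaling gives
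$$\int_0^{y_0}|\log r(a+y)-\log r(c+y)|\,y^{-1/2}dy=\mathcal O(|a-c|^{1/2}).$$
Hence $\phi$, and $h$ on $\partial B$, differ by $\mathcal O(d^{1/2})$ from their values at $a=c$. The maximum principle proves the claim.

*Step 2: at $\xi=\xi_j$ we have $f_0(c)=2d_jF$.* As $z\uparrow c$,
$$\frac{p^\circ}{\sqrt{c-z}}\to\frac{c-\bar\mu}{d_j}=2d_j\frac{L'}L .$$
In the integral defining $h$, subtract from $\log r(z')/|R(z')|$ the function
$$\frac{\log r_1(c)+\beta_j\log(z'-c)}{d_j\sqrt{z'-c}},\qquad c<z'<\infty .$$
This function contributes $\frac12\log\big(r_1(c)(c-z)^{\beta_j}\big)\,(1+\mathcal O(c-z))$ to $h$. It cancels $h_s+q$ up to $o(\sqrt{c-z})$. The remaining part of $h/\sqrt{c-z}$ converges to $d_j/(2\pi)$ times the finite-part integral in $F$. This proves the claim.

*Step 3: cancellation.* By (4.4), (4.5) and the definition of $D$,
$$f_1(a)=-d_j\varepsilon^2FW+\mathcal O(\varepsilon^3)=d_jF(\tilde a-a)+\mathcal O(\varepsilon^3).$$
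Since $\tilde a-a=\mathcal O(\varepsilon^2)$, on $\partial B$ we have
$$\Delta=\sqrt{\tilde a-z}\,f_0+\frac{f_2}{\sqrt{\tilde a-z}}+\mathcal O(\varepsilon^3),\qquad f_2=f_1-\frac{\tilde a-a}2f_0 .$$
Steps 1 and 2, with (4.5), give $f_2(a)=\mathcal O(\varepsilon^3)$. As $f_2'=\mathcal O(\varepsilon)$, also $f_2(\tilde a)=\mathcal O(\varepsilon^3)$. Take
$$\tilde f=f_0+\frac{f_2(z)-f_2(\tilde a)}{\tilde a-z}. \qquad ∎$$

Define the local parametrix by
$$P=A_0\,\exp\left[-\tilde f\begin{pmatrix}0&-i\\i(\tilde a-z)&0\end{pmatrix}\right]\Big(\frac{\zeta(z)-\zeta(\tilde a)}{\tilde a-z}\Big)^{\sigma_3/4}\Psi(\zeta;s)\,\sigma_3e^{-q\sigma_3}.$$
The factors to the left of $\Psi$ are analytic. So $P$ carries $r$, and $\det P=1$.

By (4.4) and (4.5), $\zeta(\tilde a)=2H'+\mathcal O(\varepsilon)$. On $\partial B$ we may therefore replace $\zeta-2H'$ in (4.2) by $\zeta-\zeta(\tilde a)$, with relative error $\mathcal O(\varepsilon^3)$. Using $\sigma_2N=N\sigma_3$, we get
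$$P\Lambda^{-1}e^{G^\circ\sigma_3}=A_0(\tilde a-z)^{-\sigma_3/4}Ne^{-\sqrt{\tilde a-z}\,\tilde f\sigma_3}\big(I+\mathcal O(1/t)\big)e^{\Delta\sigma_3}\sigma_3 .$$
By Lemma 4.3 and (4.6), the right side is $M^\circ(I+\mathcal O(1/t))$. Thus $P=(I+\mathcal O(1/t))P^\infty\Lambda$ on $\partial B$.

### 4.4 Riemann–Hilbert problem for $E$

At $b$ and at the other points $c_i$, use Lemma 3.1. The bounded term $G-g-h$ is absorbed into $M$ there. All jumps of $E$ are $I+\mathcal O(1/t)$, so (3.7) proves (ii).

*Proof of Corollary 2.2.* By (ii), $\tilde a-a$ and $D$ are both $\mathcal O(\varepsilon\langle s\rangle^{-1})$, because $\varepsilon\langle s\rangle^{1/2}$ is bounded. This gives the first estimate.

With $X=X_0+\phi$, Taylor's formula gives
$$u-u_0=\frac{2\varepsilon}{d_j}\,\mu'(X)S(s)+\mathcal O(\varepsilon^2).$$
The function $S$ is continuous and vanishes at $\pm\infty$. Moreover, $\max|\mu'|=2\max_{[0,a]}|R|$.

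The Whitham equation says that $\partial_a(X_0/L)=0$. Hence $\partial_x(X_0/L)=1/L$ on both sides of $\xi_j$. Near any fixed value of $s$, the phase $X/L$ therefore runs through a full period while $s$ and $a$ change by $o(1)$. This gives the limit.

Finally, $H$ is analytic at $0$, while $S-H$ is not unless $(\beta_j,\omega_j)=(0,1)$. So $S\not\equiv0$ in all other cases. ∎

## 5 Long-time asymptotics: the region $\xi>b-\delta$

In Sections 5.1–5.3 we assume $x<x_*$. Then $\ell=b-a$ is small, $\nu\asymp t\ell$ and $\nu>(1+\beta)/2$.

### 5.1 Outer parametrix

**Lemma 5.1.** *As $\ell\to0$, the matrix $M(z;a,\Theta)$ and the function $\phi p+h$ stay bounded on compact subsets of $\mathbb C\setminus\{0,b\}$. This includes boundary values and is uniform in $\Theta$.*

*Proof.* Insert
$$\frac1{z-z'}=\frac1{z-a}+\frac{z'-a}{(z-z')(z-a)}$$
into the integrals for $p$ and $h$. On $(0,a)$ we have $(a-z')/|R(z')|\le z'^{-1/2}$, and this density is uniformly analytic away from $0$ and $b$. Also $\int_a^b|\log r|/|R|\,dz=\mathcal O(L)$, and in particular $\phi=\mathcal O(L)$. Hence
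$$p=\frac R{z-a}+\mathcal O(1/L),\qquad h=-\phi\frac R{z-a}+\mathcal O(\ell L).$$
This bounds $\phi p+h$.

By periodicity, assume that $X=L\Theta$ satisfies $|X|\le L/2$. Fix a neighborhood of $b$ at positive distance from the compact set. While $\mu$ stays in that neighborhood,
$$\int_0^X\Big(\frac R{z-\mu}-p\Big)dX'=\mathcal O\Big(1+\int_0^L(a-\mu)\,dX'\Big)=\mathcal O(1).$$
So (3.3) bounds $M$ for these $X$. The remaining $X$-intervals have bounded length, and the transfer matrix across them is bounded. ∎

### 5.2 The Laguerre model problem

Let $k'\ge0$ be an integer with $|\nu-\beta/2-k'|\le\frac12$. Let $Y^{\rm L}(v)$ be the Fokas–Its–Kitaev matrix [23] of degree $k'$ for the weight $|v|^\beta e^{4\nu v}$ on $v<0$. The monic orthogonal polynomial of degree $k'$ has squared norm
$$\mathsf h_{k'}=k'!\,\Gamma(k'+1+\beta)(4\nu)^{-2k'-1-\beta}.$$
The coefficient of $1/v$ in $Y^{\rm L}v^{-k'\sigma_3}$ has $(1,2)$ entry $-\mathsf h_{k'}/(2\pi i)$. For $k'\geq1$, its $(2,1)$ entry is $-2\pi i/\mathsf h_{k'-1}$.

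The matrix
$$\Psi^{\rm L}=(e^\nu4^{k'+\beta/2})^{\sigma_3}Y^{\rm L}e^{2\nu v\sigma_3}$$
carries the weight $|v|^\beta\mathbf 1_{v<0}$. With $\varphi=2v+1+2\sqrt{v(v+1)}$, define
$$\vartheta=-2\nu\sqrt{v(v+1)}-\nu\log\varphi,\qquad G^{\rm L}=\vartheta+(\nu-k')\log\varphi+\frac\beta2\log\frac v\varphi,$$
$$M_0=N^{-1}\Big(\frac{v+1}v\Big)^{\sigma_3/4}N=I-\frac{\sigma_2}{4v}+\mathcal O(v^{-2}).$$
Note that $\vartheta'=-2\nu\sqrt{(v+1)/v}$.

The matrix $\mathcal F=\Psi^{\rm L}e^{G^{\rm L}\sigma_3}$ tends to $I$ at infinity. We claim that for $|v|\ge3$,
$$\mathcal F=M_0+\frac{\mathcal F_1}v+\mathcal O\Big(\frac1{\nu v^2}\Big),\qquad \mathcal F_1=\mathcal O(1/\nu). \tag{5.1}$$
For bounded $\nu$, this is the expansion at infinity for finitely many degrees.

For large $\nu$, apply Lemma 3.1 to $M_0e^{-G^{\rm L}\sigma_3}$, with $T=\nu$, $\Pi=\vartheta/\nu$ and $\Sigma=[-1,0]$. Case (a) occurs at $-1$ and case (b) at $0$, as in [24]. The factor $\varphi^{(k'-\nu)\sigma_3}$ is bounded near the band and is absorbed into $M_0$. The small-norm estimate gives (5.1).

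The values of $\mathsf h_{k'}$ give the exact identities
$$(\mathcal F_1)_{12}=\frac i4(\Xi_{k'}-1),\qquad (\mathcal F_1)_{21}=-\frac i4\big(\Xi_{k'-1}^{-1}-1\big), \tag{5.2}$$
the second for $k'\ge1$.

### 5.3 Local parametrix near $b$ and Riemann–Hilbert problem for $E$

Let $k=\lfloor\nu-\beta/2\rfloor\geq0$ and $\Xi=\Xi_k(\nu)$. By Stirling's formula, $\Xi^{\pm1}=1+\mathcal O(1/\nu)$. Choose $k'\in\{k,k+1\}$ so that
$$\varpi=\nu-\beta/2-k'\in(-\tfrac12,\tfrac12].$$
Then $k'=k$ if $\varpi\ge0$, and $k'=k+1$ if $\varpi<0$.

Define $G$ and $P^\infty$ by (3.6), but with $r$ replaced by $\Xi r$ in $h$ and $\phi$. Lemma 5.1 still applies. The replacement changes $\phi$ by
$$-\frac{\log\Xi}{2\pi}\int_a^b\frac{dz}{|R|}=D+\mathcal O(\ell/\nu)=D+\mathcal O(1/t), \tag{5.3}$$
with $D$ as in (iii). Let $B$ be a small fixed disk about $b$. It contains the whole band, so the replacement alters no jump outside $B$.

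We have
$$g'=-\frac{6t(z-z_1)}{\sqrt z}\sqrt{\frac{z-a}{z-b}} .$$
Apply Lemma 4.2 in the variable $z-b$, with $\iota=\frac12$ and $z_0=-\ell$, and put $v=f/\ell$. Then $g$ is a constant multiple of $\vartheta(v)$. Both functions have the jump $-2\pi i\nu$ to the left of the band, so $g=\vartheta(v)$. On $\partial B$ we have $|v|\asymp1/\ell$.

Write $r=|v|^\beta e^{2q}$ for $z<b$. Then $q$ is analytic in $B$, and $q=\frac\beta2\log\ell+\mathcal O(1)$.

Put $M_\Xi=\Xi^{\sigma_3/2}M_0\Xi^{-\sigma_3/2}$. In $B$, the matrix $M_\Xi e^{-(G^{\rm L}+q)\sigma_3}$ has the same jump as $P^\infty$. Their quotient has singularities of order at most $1/2$ at $a$ and $b$, so it is analytic. Hence
$$P=P^\infty e^{(G^{\rm L}+q)\sigma_3}M_\Xi^{-1}\,\Psi^{\rm L}(v)\,e^{-q\sigma_3}$$
carries $r$ in $B$. On $\partial B$,
$$P(P^\infty)^{-1}=Me^{\Delta\sigma_3}\big(M_\Xi^{-1}\mathcal F\big)e^{-\Delta\sigma_3}M^{-1},\qquad \Delta=G^{\rm L}+q-G .$$
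By Lemma 5.1, $M$ is bounded there and $|e^{2\Delta}|\asymp\ell^{-2\varpi}$.

By (5.1), $M_\Xi^{-1}\mathcal F=I+\mathcal O(\ell/\nu)$. Conjugation by $e^{\Delta\sigma_3}$ enlarges at most one entry, by a factor $\mathcal O(1/\ell)$. This is the $(1,2)$ entry if $\varpi\ge0$ and the $(2,1)$ entry if $\varpi<0$.

In either case, (5.2) and the choice of $k'$ show that the $1/v$ term of that entry vanishes. The entry is therefore $\mathcal O(\ell^2/\nu)$ before conjugation. Consequently,
$$P(P^\infty)^{-1}=I+\mathcal O(\ell/\nu)=I+\mathcal O(1/t)\qquad\text{on }\partial B .$$

As $\ell\to0$, $t^{-1}\operatorname{Re}g\to4\sqrt z\,(b-z)$ locally uniformly on $(0,b)$. Together with Lemma 5.1, this makes the remaining jumps exponentially small, using Lemma 3.1(d) at each $c_j$.

Now (3.7) applies. Since $\mu'$ is bounded uniformly in $a$, the error in (5.3) changes $\mathcal U$ by $\mathcal O(1/t)$. This proves (iii).

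### 5.4 The region $x\ge x_*$

By (2.3) and Laplace's method, at $x=x_*$ we have
$$\int(\eta_2-\kappa)^l\,d\rho\asymp t^{-l},\qquad l=0,1,2 .$$
The upper bounds persist for $x\ge x_*$, because $\rho$ decreases in $x$.

Positivity of the operator in (1.2) gives $\|m\|_{L^2(\rho)}\le\|1\|_{L^2(\rho)}=\mathcal O(1)$. By (1.2), $m$ and its first two derivatives are then bounded on $[\eta_1,\eta_2]$.

Let $\bar\kappa$ be the mean of $\kappa$ under $\rho$. Then $\int(\kappa-\bar\kappa)^2d\rho=\mathcal O(t^{-2})$. Taylor expansion at $\bar\kappa$ in (1.2) and (3.1) gives
$$(1+Z)\,m(\bar\kappa)=1+\mathcal O(t^{-2}),\qquad u=-\frac{8\bar\kappa^2Z}{(1+Z)^2}+\mathcal O(t^{-2}).$$
Finally, $(b-\bar\kappa^2)Z\asymp\int(\eta_2-\kappa)\,d\rho$. This quantity is $\mathcal O(1/t)$ for $x\geq x_*$, and of exact order $1/t$ at $x=x_*$. This proves (iv) and completes the proof of Theorem 2.1. ∎

## 6 Conclusions and discussions

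For every reflection coefficient of the form (1.1), the KdV soliton gas is a cnoidal wave with error $\mathcal O(1/t)$ from $x=-\infty$ up to its first soliton. Beyond that point it is a single soliton, with the same error. The critical rays and the front change only the modulus and the phase of the wave. The changes are given by a Painlevé transcendent and by Gamma functions.

Three cases are not covered:

1. The proof uses the analyticity of $\gamma$ and gives no rate for rougher coefficients.
2. The constants are not uniform as two singular points merge or as $\eta_1\to0$.
3. For several bands, we expect the same mechanism to correct one branch point and the phase vector, but we have not proved this.
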